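# Approximate Nash Equilibria: Treewidth Is Easy, Hypertree Width Is Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Pure Nash equilibria of graphical games can be found in polynomial time under bounded treewidth and, more generally, under bounded hypertree width. We determine how much of this survives for mixed equilibria when the number of actions is bounded. For bounded treewidth we give a deterministic polynomial-time approximation scheme, with no restriction on neighborhood size. It rests on a discrete fixed point theorem, a nonlinear counterpart of the Beck–Fiala theorem. No fully polynomial scheme exists under the Exponential Time Hypothesis for PPAD. For hypertree width the extension fails already at width one, unless exact equilibria of $n\times n$ bimatrix games can be found in time $2^{o(n)}$. Under that assumption, for every fixed $0<\varepsilon<1/2$, the time $N^{O(\log\log N)}$ is optimal for $\varepsilon$-equilibria of acyclic two-action games of size $N$. The same construction shows, unconditionally, that grids of constant size need not contain approximate equilibria.

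## 1. Introduction and Overview of Results

A graphical game (Kearns, Littman, & Singh, 2001) gives each player one payoff table, indexed by her own action and those of her neighbors. Gottlob, Greco, and Scarcello (2005) proved that pure equilibria of such games are tractable if the dependency graph has bounded treewidth, or if the dependency hypergraph has bounded hypertree width. Neighborhoods may have any size. They proposed extending these results to approximate mixed equilibria, which always exist.

This paper determines how far the extension goes. We bound the number of actions, because otherwise two-player games already require quasi-polynomial time under the Exponential Time Hypothesis (ETH) for PPAD (Rubinstein, 2016).

The obstacle is discretization. Known algorithms restrict probabilities to multiples of $1/k$ and solve a constraint satisfaction problem. A table with $d$ neighbors has size $2^{\Theta(d)}$, while its constraint has size $k^{\Theta(d)}$. So $k$ must be constant, and the known bounds on $k$ grow with $d$ (Kearns et al., 2001; Ortiz, 2014) or with the number of players (Babichenko, Barman, & Peretz, 2014). The scheme of Ortiz and Irfan (2017) handles large neighborhoods when payoffs are sums of small tables, but its bound for a table of arity $d$ is again $d^{O(d)}$. Feige, Krauthgamer, and Naor (2008) list the removal of this overhead as an open problem, even for two-action games on trees.

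We use one more structural restriction.

**Sparse Games:** A game is *$t$-sparse* if its dependency graph has an orientation with all out-degrees at most $t$. Games of treewidth $t$ are $t$-sparse, as are games in which each player affects at most $t$ others.

**Main results.**

- Every $t$-sparse game with $m$ actions has an $\varepsilon$-equilibrium on a grid with $k=O(tm/\varepsilon)$, whatever the neighborhood sizes (Theorem 4.2).
- Games of bounded treewidth have a polynomial-time approximation scheme, or PTAS (Theorem 4.3). This answers the question of Feige et al. for every fixed $\varepsilon$. Among minor-closed classes, bounded treewidth is the exact frontier (Corollary 4.4).
- Under ETH for PPAD, they have no fully polynomial scheme, or FPTAS (Theorem 3.7).
- On acyclic-hypergraph games with two actions, a polynomial algorithm for any $\varepsilon<1/2$ would solve $n\times n$ bimatrix games exactly in time $2^{O(n/\log n)}$ (Corollary 3.6). Uniform play achieves $\varepsilon=1/2$.
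- Without sparsity, no constant grid suffices (Theorem 3.4). This answers a question of Arieli and Babichenko (2017).

| Structure (bounded number of actions) | Upper bound | Conditional lower bound |
|---|---|---|
| Bounded treewidth and neighborhoods | FPTAS (known) | |
| Bounded treewidth | PTAS (4.3) | no FPTAS (3.7) |
| Acyclic, or bounded hypertree width | $N^{O(\log\log N)}$ (known) | no $N^{o(\log\log N)}$ (3.6) |

The last lower bound assumes that bimatrix games cannot be solved exactly in time $2^{o(n)}$. We know of no such algorithm. The assumption is not known to follow from ETH for PPAD, which ignores polylogarithmic factors in the exponent.

Several earlier ideas enter the proofs. Embedding paths in a cube goes back to Hirsch, Papadimitriou, and Vavasis (1989), and its combination with codes and local steps to Rubinstein (2016). Arieli and Babichenko (2017) used exponentially many observers to detect small deviations. Deligkas, Fearnley, and Savani (2020) packed many bits into one probability to obtain hardness at constant width. The counting condition in Section 4 comes from Beck and Fiala (1981), whose rounding argument needs linear functions. Discrepancy of nonlinear functions was studied by Dupré la Tour and Fujii (2025) and by Hollender, Manurangsi, Meka, and Suksompong (2025), with bounds that grow with the number of functions.

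Section 2 fixes notation. Section 3 proves the lower bounds. Section 4, which is independent of it, proves the upper bounds. Section 5 lists the remaining questions.

## 2. Games and Approximate Equilibria

Each player $p$ has at most $m$ actions, a set $Neigh(p)$ of other players, and a table $u_p$ of rational payoffs in $[0,1]$, indexed by the actions of $\{p\}\cup Neigh(p)$. Neighborhoods need not be symmetric. We may assume that every player has at least two actions. The input size is $N$, so $|Neigh(p)|\le\log N$. Logarithms are binary.

The *dependency graph* is the undirected graph joining each $p$ to $Neigh(p)$. The *dependency hypergraph* has the edges $\{p\}\cup Neigh(p)$. It is *acyclic*, or has hypertree width one, if its edges can be arranged in a tree so that those containing any given player form a subtree. We need only two facts about hypertree width.

**Fact 2.1**

1. For fixed $w$, a constraint satisfaction instance $I$ with explicit relations and hypertree width at most $w$ can be solved in time $\|I\|^{O(w)}$ (Gottlob, Leone, & Scarcello, 2002).
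2. A game of treewidth $w$ has hypertree width at most $w+1$ (Gottlob et al., 2005, Theorem 5.7).

**Definition 2.2** A profile of independent mixed strategies is

- an *$\varepsilon$-equilibrium* if no player gains more than $\varepsilon$ by deviating;
- a *well-supported $\varepsilon$-equilibrium* if every action played with positive probability is within $\varepsilon$ of a best response;
- *$k$-uniform* if all its probabilities are multiples of $1/k$.

The second notion implies the first. Our algorithms achieve the second, and the lower bounds of Section 3 hold for the first.

An instance of END-OF-LINE consists of circuits $S,P:\{0,1\}^n\to\{0,1\}^n$. There is an arc $u\to v$ if $u\ne v$, $S(u)=v$ and $P(v)=u$. A vertex $o$ with one outgoing and no incoming arc is given. The task is to find another vertex whose in-degree and out-degree differ. *ETH for PPAD* states that instances of size $s$ require time $2^{s/\mathrm{polylog}\,s}$ (Babichenko, Papadimitriou, & Rubinstein, 2016).

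## 3. Hard Games

Both reductions implement the same approximate fixed point condition, which we describe first. Asymptotic statements refer to sufficiently large instances.

### 3.1 Following a Line with Noisy Measurements

Take an END-OF-LINE instance and put a loop at each isolated vertex. Replace each vertex $u$ by the path $(u,0)\to(u,1)\to(u,2)$, and each arc $u\to v$ by $(u,2)\to(v,0)$. Add a root $*$ with an arc to $(o,0)$. The vertex $(u,j)$ has *name* $u$ and *color* $j$. The root has color 3.

Write $x^+$ and $x^-$ for the successor and predecessor of $x$, or for $x$ itself if that neighbor is missing. An *end* is a vertex other than $*$ with a missing neighbor. The name of an end solves the instance.

**States.** On $\mathbb R^b$ use the norm $\|v\|=\frac1b\sum_i|v_i|$. Let $C\subseteq[-1,1]^b$ be a code with $2^\beta$ words at pairwise distance at least $\sigma$. Choose parameters $\rho=o(\sigma)$ and $\delta=o(\rho)$. By padding with isolated vertices, assume that $\beta$ divides $n$. A name is then encoded by $n/\beta$ codewords.

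A *state* $z$ consists of a *clock* $c=(c_0,\dots,c_3)$ and three *registers*, numbered 0, 1, 2. Each register has $n/\beta$ *blocks* in $\mathbb R^b$. The norm of a state is the maximum of all $|c_j|$ and all block norms.

For a vertex $x$ of color $j$, let $e(x)$ be the state with $c_j=1$, with the encoded name of $x$ in register $j$ if $j\le2$, and with zeros elsewhere. For $|\theta|\le1$ put
$$\gamma_x(\theta)=(1-|\theta|)\,e(x)+|\theta|\,e(x^{\pm}),$$
using the sign of $\theta$. Let $\Gamma$ be the union of these curves.

The clock estimates the position on $\gamma_x$. Let $\theta(x,c)$ be the clock entry for the color of $x^+$ minus the entry for the color of $x^-$, truncated to $[-2/3,2/3]$. An entry counts as zero if it is negative or if that neighbor is missing.

**Defects.** Put $g_3(z)=0$, and for $j\le2$ put
$$g_j(z)=\max\Big\{\tfrac13-c_j,\ \max_B\operatorname{dist}(z_B,\,c_jC)\Big\},$$
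where $B$ ranges over the blocks of register $j$. Color $j$ is *legible* if $g_j(z)<4\rho$. For a legible $j\le2$ we have $c_j>1/4$, so the nearest codewords are unique. They spell a name $u$, and we put $x_j=(u,j)$. Put $x_3=*$ and $\theta_j=\theta(x_j,c)$. The *defect* of a legible color is
$$D_j(z)=\min\big\{4\rho,\ \max\{g_j(z),\ \|z-\gamma_{x_j}(\theta_j)\|\}\big\}.$$
An illegible color has defect $4\rho$.

**Targets.** Let $d\in\mathbb R^4$ satisfy $|d_j-D_j(z)|=O(\delta)$ for all $j$. Define the following quantities, interpolating linearly between the stated ranges:

- $a_j=1$ if $d_j\le2\rho$, and $a_j=0$ if $d_j\ge3\rho$;
- $\psi=1/10$ if $\min_jd_j\le\rho$, and $\psi=-1/10$ if $\min_jd_j\ge2\rho$.

Put $\omega_j=a_j/\max\{1,\sum_i a_i\}$ and $\tau=1-\sum_j\omega_j$. Call $j$ *active* if $\omega_j>0$. An active color has $D_j(z)<4\rho$, so it is legible and $\|z-\gamma_{x_j}(\theta_j)\|<4\rho$. The *target* is
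$$T(z,d)=\tau\,e(*)+\sum_{j\text{ active}}\omega_j\,\gamma_{x_j}(\theta_j+\psi).$$
Thus states on a line move forward, states slightly off it move backward, and distant states return to the root.

**Lemma 3.1** *If $|d_j-D_j(z)|=O(\delta)$ for all $j$ and $\|z-T(z,d)\|=O(\delta)$, then $x_j$ is an end for some legible $j$.*

**Proof.** We first establish two properties.

$P_1$: *If $z$ is within $O(\delta)$ of $\Gamma$, then $\tau=0$ and $\psi=1/10$.* Write the nearby point as $\gamma_x(\theta)$, on an existing arc and with $|\theta|\le1/2$. Let $j$ be the color of $x$. Then $g_j(z)=O(\delta)$, $x_j=x$ and $\theta_j=\theta+O(\delta)$. Hence $d_j=O(\delta)\le\rho$.

In particular some color is active. Otherwise $\tau=1$ and $z$ is within $O(\delta)$ of $e(*)\in\Gamma$, contrary to $P_1$.

$P_2$: *For some $x=x_j$ with $j$ active and some $\theta$, nonnegative if $x=*$,*
$$\|z-\gamma_x(\theta)\|<4\rho,\qquad T(z,d)=\tau e(*)+(1-\tau)\gamma_x(\theta+\psi).\tag{1}$$
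This is immediate if just one color is active. Suppose that $j\ne j'$ are active. The point $\gamma_{x_{j'}}(\theta_{j'})$ has clock entry at least $1/3$ for color $j'$. So $\gamma_{x_j}(\theta_j)$ puts weight at least $1/3-8\rho$ on a neighbor of $x_j$ of color $j'$. That neighbor is $x_{j'}$: this is trivial for $j'=3$, and otherwise their encoded names are at distance $O(\rho)<\sigma$.

By symmetry both points lie on the arc between $x_j$ and $x_{j'}$, with weight at least $1/3-8\rho$ on each endpoint. No third color can then be active. Adding $\psi$ translates both points by the same vector along this arc. Averaging them with weights proportional to $\omega_j,\omega_{j'}$ gives (1).

Now suppose that $x$ is not an end. If $x\neq *$, then $x^-,x,x^+$ have distinct colors, and the clock shows that
$$\|\gamma_x(\theta+\psi)-\gamma_x(\theta)\|\ge|\psi|/2.\tag{2}$$
The same holds for $x=*$ when $\psi\ge0$.

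If $\tau=0$, then $z$ is within $O(\delta)$ of $\Gamma$, so $\psi=1/10$ by $P_1$. By (1), the left side of (2) is $O(\rho)$, a contradiction.

If $\tau>0$, then every $d_j$ exceeds $2\rho$, so $\psi=-1/10$. Were $\gamma_x(\theta+\psi)$ on the closed arc leaving $*$, the target would be on that arc too, contradicting $P_1$. Hence $x\ne*$, and both $\gamma_x(\theta+\psi)$ and $\gamma_x(\theta)$ have clock entry 0 for color 3. That coordinate of (1) gives $\tau=O(\rho)$. Again the left side of (2) is $O(\rho)$, a contradiction. □

Let $B$ be a block or the clock. The *local data* of $x$ for $B$ are the colors of $x^-,x,x^+$ and, if $B$ is a block, the $\beta$ bits of each of their names at the position of $B$. The $B$-part of $\gamma_x(\theta(x,c)+\psi)$ depends only on these data and on $(c,\psi)$. It is $O(1)$-Lipschitz in $(c,\psi)$.

### 3.2 Acyclic-Hypergraph Games

An $\varepsilon$-equilibrium controls a single probability only to constant precision. We show that $b$ players can nevertheless store $\Omega(b\log b)$ bits together.

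Fix $\varepsilon<1/2$ and a rational $0<\alpha<1/2-\varepsilon$. Let $b$ be a large power of $2^{12}$, and put
$$\sigma=b^{-1/4},\quad\rho=b^{-1/3},\quad\delta=b^{-1/2}\log b,\quad\eta=b^{-4},\quad K=b^{19}+1.$$

All players have actions $\pm1$. Each *guesses* a $\pm1$-valued function of other players' actions, and receives 1 if she is right and 0 otherwise. Fix an $\varepsilon$-equilibrium. If her function takes one value with probability $1-o(1)$, she plays the other with probability at most $\varepsilon/(1-o(1))\le1/2-\alpha$. We then call her *forced*.

A *scalar* consists of $K$ groups of $K$ players. Its *reading* is the average of the $K$ majority votes, and its *value* is the expected reading. The reading has variance at most $1/K$. A *node* is a tuple of at most $b+1$ scalars.

**Lemma 3.2** *Let $\varphi$ be a function of at most $b^2$ scalars, with outputs in $[-1,1]$ and Lipschitz constant at most $b^4$ in the maximum norm. A new node reading only these scalars can be given payoffs so that its value is within $\eta$ of $\varphi$ of their values, in every coordinate.*

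**Proof.** Consider one output coordinate, and let $y$ be the vector of input values. The players of group $\kappa$ guess whether $\varphi$ of the readings exceeds $-1+(2\kappa-1)/K$. By Chebyshev's inequality, $\varphi$ of the readings is within $\eta/4$ of $\varphi(y)$ except with probability $16b^{18}/K=o(1)$.

So all groups whose threshold is farther than $\eta/4$ from $\varphi(y)$ are forced. By Hoeffding's inequality, each of them votes wrongly with probability at most $e^{-2\alpha^2K}$. At most $\eta K/4+1$ groups remain. The total error is at most $\eta/2+O(1/K)\le\eta$. □

Bits are represented by values near $\pm1$. A node with bit inputs first doubles them and truncates to $[-1,1]$, and then interpolates its function multilinearly in those inputs. Errors therefore do not accumulate in Boolean formulas.

A *memory block* consists of just $b$ players. Let $A\in\{\pm1\}^b$ be their random actions and $z_B$ the mean of $A$.

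**Lemma 3.3**

1. *(Reading.) There is a tree of $2^{O(b\log b)}$ nodes, whose leaves observe a memory block, and whose root holds a vector $\hat z$ with $\|\hat z-z_B\|\le4\delta$.*
2. *(Writing.) Given a node with value $T\in[-2\alpha,2\alpha]^b$, the block can be given payoffs, depending on that node and on the root of one such tree, so that $\|z_B-T\|\le5\delta$.*

**Proof.** *Reading.* Let $v$ range over the points of $[-1,1]^b$ whose coordinates are multiples of $1/b$. For each $v$ and each $\xi\in\{\pm1\}^b$, create a scalar whose players all guess whether $\langle\xi,A-v\rangle\le2\delta b$. This inner product has variance at most $b=o(\delta^2b^2)$. The scalar is therefore within $\eta$ of $1$ if $\langle\xi,z_B-v\rangle\le\delta b$, and within $\eta$ of $-1$ if $\langle\xi,z_B-v\rangle\ge3\delta b$.

Take the minimum over $\xi$ by a binary tree, and call the result the *score* of $v$. We have $\max_\xi\langle\xi,z_B-v\rangle=b\|z_B-v\|$. So the score is $-1+o(1)$ if $\|z_B-v\|\ge3\delta$, and it is $1-o(1)$ for the point $v$ nearest to $z_B$.

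Feed the pairs (score, $v$) into a complete binary tree of height at most $b^2$, repeating leaves if necessary. A node with children $(q_1,v_1)$ and $(q_2,v_2)$ computes
$$\big(\max\{q_1,q_2\},\ \mu v_1+(1-\mu)v_2\big),$$
where $\mu$ is $\frac12+b^3(q_1-q_2)$ truncated to $[0,1]$.

We claim that a node of height $h$ with value $(q,v)$ and $q\ge h/b^3$ has $\|v-z_B\|\le3\delta+(h+1)\eta$. This holds at the leaves. Higher up, every child of positive weight has score at least $q-\eta-1/(2b^3)\ge(h-1)/b^3$. The claim follows by induction and convexity of the norm. The root has score $1-o(1)$, so the claim applies to it.

*Writing.* Player $i$ of the block guesses whether the reading of $T_i$ exceeds that of $\hat z_i$. If $T_i-\hat z_i\ge\delta$, she is forced, and $(z_B)_i\ge2\alpha\ge T_i>\hat z_i$. The case $\hat z_i-T_i\ge\delta$ is symmetric. In all cases,
$$|(z_B)_i-T_i|\le|(z_B)_i-\hat z_i|+\delta.$$
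Average over $i$. □

This already limits the grid method.

**Theorem 3.4** *Fix $\varepsilon<1/2$. For every $k\ge2$ there is a two-action game with $2^{O(k^2\log^3k)}$ players and no $k$-uniform $\varepsilon$-equilibrium.*

**Proof.** Write a constant target into one block. Let all its coordinates be $\alpha/k$ if $k$ is even, and 0 if $k$ is odd. Every $k$-uniform profile has $\|z_B-T\|\ge\alpha/k-\eta$. This exceeds $5\delta$ for a suitable $b=O(k^2\log^2k)$. □

**Theorem 3.5** *Fix $\varepsilon<1/2$. END-OF-LINE on $n$-bit vertices, with circuits of fan-in two and depth $O(n/\log n)$, reduces in time $2^{O(n/\log n)}$ to finding an $\varepsilon$-equilibrium of an acyclic-hypergraph game with two actions and payoffs in $\{0,1\}$.*

**Proof.** *The core.* Take $b=\Theta(n^{1/50})$. Choose $Q=\lfloor\alpha b^{1/4}\rfloor$ points of $[-\alpha,\alpha]$ at pairwise distance at least $2\sigma$. Greedily select words of length $b$ over these points at Hamming distance at least $b/2$. Each choice excludes at most $2^bQ^{b/2}$ words. This gives a code $C$ of distance $\sigma$ with $\beta=\Theta(b\log b)$.

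The *core* consists of one memory block for each block of the state, a node for $c$, and a node for $d$. It has $3bn/\beta+8K^2=O(n/\log n)$ players. Every other node will be used exactly once. Whenever a quantity is needed again, we build a fresh tree for it.

*Local data.* To obtain a bit of the name in register $j$, read its block. Let $C_+$ and $C_-$ be the codewords for the two values of this bit, and compute
$$b\,\big(\operatorname{dist}(\hat z,c_jC_-)-\operatorname{dist}(\hat z,c_jC_+)\big),$$
truncated to $[-1,1]$. If $j$ is legible, the two distances differ by at least $\sigma/4-O(\rho)$. Every copy then returns the correct bit.

Each bit of the local data of $x_j$ is computed from the name by a Boolean formula of depth $O(n/\log n)$, obtained by unfolding $S$, $P$, their two compositions, and equality tests. So the local data are correct for all legible colors.

*Defects.* For each color and each part of the state, compute its contributions to $g_j$ and to $\|z-\gamma_{x_j}(\theta_j)\|$, truncated at $4\rho$. This uses a fresh $\hat z$, the local data, and $c$. Combine the contributions by binary trees of maxima, ending in the node $d$.

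For legible $j$, we get $|d_j-D_j(z)|=O(\delta)$. For illegible $j$, the contributions to $g_j$ alone give $d_j=4\rho\pm O(\delta)$, whatever the local data are.

*Targets.* For each part $B$, one node computes the $B$-part of $T(z,d)$ from $c$, $d$ and the local data of all colors. An illegible color has $\omega_j=0$, so its data do not affect this node's function. Copy the clock part into $c$, and write the other parts by Lemma 3.3.

All these nodes meet the bounds of Lemma 3.2. We obtain $\|z-T(z,d)\|=O(\delta)$. By Lemma 3.1, decoding the registers of any $\varepsilon$-equilibrium yields a solution.

*Acyclicity and size.* For each node or memory block, form a *bag* containing the core, its own players, and those of its input nodes. Join the bag of each node outside the core to the bag of its unique user. This gives a forest, which we connect arbitrarily into a tree. Core players occur in all bags, and every other player occurs in two adjacent bags. Each set $\{p\}\cup Neigh(p)$ lies in a bag.

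For each bag, add a player who guesses the product of its actions and affects nobody. Her hyperedge takes the place of the bag in the tree. Attach each remaining hyperedge as a leaf to a bag containing it. Hence the hypergraph is acyclic.

Bags have $O(n/\log n+b^2K^2)=O(n/\log n)$ players. There are $2^{O(n/\log n)}$ nodes, and each payoff is computable in time $2^{O(b\log b)}$. □

**Corollary 3.6** *Fix $\varepsilon<1/2$. Suppose that $\varepsilon$-equilibria of acyclic-hypergraph games with two actions can be found in time $N^{o(\log\log N)}$. Then exact equilibria of $n\times n$ bimatrix games with $\mathrm{poly}(n)$-bit payoffs can be found in time $2^{o(n)}$. A polynomial algorithm would give time $2^{O(n/\log n)}$.*

**Proof.** Use the standard reduction to END-OF-LINE: the paths of Lemke and Howson (1964), with lexicographic pivoting, oriented by signs of determinants (Shapley, 1974). A vertex is a pair of bases and takes $O(n)$ bits. Feasibility, pivots and orientation are decided by arithmetic comparisons of polynomially many determinants. They therefore have circuits of polylogarithmic depth (Berkowitz, 1984). Apply Theorem 3.5, which gives $\log N=O(n/\log n)$. □

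### 3.3 Bounded Treewidth at High Precision

**Theorem 3.7** *There is a constant $w_0$ such that an FPTAS for two-action games of treewidth at most $w_0$ would solve END-OF-LINE instances of size $s$ in time $2^{O(s^{2/3}\log s)}$. Under ETH for PPAD, no such scheme exists.*

**Proof.** *Making the steps local.* Take a NAND circuit of size $O(s)$ that computes $S(u)$, $P(u)$ and four flags. The flags say whether $u$ has an outgoing arc, has an incoming arc, is isolated, and equals $o$. Let $W(u)\in\{0,1\}^L$ list $u$ and then the gate values in topological order.

A vertex of the new instance consists of a counter $i\in\mathbb Z_{4L}$ and two tapes of $L$ bits. Each step increments the counter and handles one tape position. We include the following paths.

- For each arc $u\to v$, start from $(W(u),0)$ at counter 0. Write $W(v)$ on the second tape from left to right. Then erase the first tape from right to left.
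- For each non-isolated $v$, start from $(0,W(v))$ at counter $2L$. Copy the second tape to the first. Then erase the second.

All other strings are isolated. One tape is always complete, so these paths meet only at their endpoints. The unbalanced vertices correspond to those of the original instance.

For fixed $i$, the tapes $y$ lie on a path exactly when they satisfy $O(s)$ conditions. Each says that a bit equals a constant, another bit, or the NAND of two bits. Each has an integer quadratic penalty that is nonnegative on bits and vanishes exactly when the condition holds. For example, $y_1y_2-2y_1y_3-2y_2y_3+3y_3$ enforces $y_3=y_1y_2$.

On a path, $O(1)$ bits in positions determined by $i$ decide which neighbors exist, how they differ from $y$, and whether the vertex is the source. Append these bits as low-order binary digits to the total penalty. The result is a quadratic polynomial $Q_i(y)$ with integer coefficients of size $\mathrm{poly}(s)$. The local data for a block are determined by its own bits, $i$, and $Q_i(y)$.

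*Gadgets.* Actions are now 0 and 1, and a scalar is one player's probability of playing 1. We use the gadget of Daskalakis, Goldberg, and Papadimitriou (2009). Let $F$ be a multilinear function of other players' actions, with range in $[-1,2]$. Player $p$ receives 1 for matching an auxiliary player, and 0 otherwise. The auxiliary player receives $(F+1)/3$ for action 1 and $(A_p+1)/3$ for action 0, where $A_p$ is the action of $p$.

If the mean of $F$ exceeds the scalar of $p$ by more than $12\varepsilon$, the auxiliary player plays 1 with probability at least $3/4$. The scalar of $p$ is then at least $1-2\varepsilon$. By symmetry, that scalar is always within $12\varepsilon$ of $F$ of the input scalars, truncated to $[0,1]$.

This gives constants, truncated sums and differences, doubling, and maxima. A $\Lambda$-Lipschitz function $\varphi$ from $O(1)$ scalars to $[0,1]$ is approximated within $O(\eta)$ by
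$$\max_v\ \max\{0,\ \varphi(v)-\Lambda\|x-v\|_\infty\},$$
where $v$ ranges over a grid of mesh $\eta/\Lambda$. This is a tree of $(\Lambda/\eta)^{O(1)}$ constant-size gadgets attached to the inputs, and $\varepsilon=(\eta/\Lambda)^{O(1)}$ suffices.

Put $b=1$, $\beta=\lceil s^{2/3}\rceil$, $\sigma=2^{-\beta}$, $\rho=\sigma^2$ and $\delta=\sigma^3$. Let $C=\{0,\sigma,\dots,1-\sigma\}$. Store integers of $O(\beta\log s)$ bits as equally spaced scalars. Interpolate functions of them so as to be constant near each stored integer. We may take $\Lambda$ and $1/\eta$ to be $2^{O(\beta\log s)}$.

*Evaluating $Q_i$.* A register has $O(s^{1/3})$ blocks, with the counter in the first. Decode each block to an integer; this is correct if the color is legible. Let $y_{B,1},\dots,y_{B,\beta}$ be the bits of block $B$, and put $y_{B,0}=1$. Write
$$Q_i(y)=\sum_{B,B'}\sum_{a=0}^{\beta}y_{B,a}\,L_{B,B',a},$$
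where $L_{B,B',a}$ is an integer of size $\mathrm{poly}(s)$ depending only on $i$ and block $B'$. For a sufficiently large integer $R=\mathrm{poly}(s)$, compute
$$X_B=\sum_a y_{B,a}R^a,\qquad Y_{B,B'}=\sum_aL_{B,B',a}R^{\beta-a}.$$
Then $Q_i(y)$ is the coefficient of $R^\beta$ in the balanced base-$R$ expansion of $\sum_{B,B'}X_BY_{B,B'}$. This sum is multilinear in $O(s^{2/3})$ scalars. After rescaling, a single gadget computes it, with a table of size $2^{O(s^{2/3})}$.

*Assembly.* Each part's contributions to the defects and to the target are now functions of $O(1)$ scalars. Compute the defects by running maxima along the blocks, and let each coordinate of $z$ be the output of its target gadget. As in Theorem 3.5, the data of illegible colors are harmless, and Lemma 3.1 applies.

Delete the $O(1)$ players holding $c$, $d$, the decoded first blocks, and the three large gadgets. What remains has $O(1)$ shared scalars per block. Every other player belongs to a tree of constant-size gadgets attached to the shared scalars of one block or of two consecutive blocks. The treewidth is therefore bounded. The construction time, $N$ and $1/\varepsilon$ are all $2^{O(s^{2/3}\log s)}$. □

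## 4. Easy Games

Rounding an exact equilibrium moves all neighbors of a player at once, and their effects can add up. We instead choose a fixed point at which each player is affected by only a few rounding errors.

### 4.1 A Discrete Fixed Point Theorem

**Theorem 4.1** *Let $M,r$ be positive integers and $f_1,\dots,f_D:[0,M]^D\to\mathbb R$. Assume that $f_i$ depends only on the coordinates in a set $S_i$, and that $|f_i(x)-f_i(y)|\le\|x-y\|_1$. Assume also:*

$(\star)$ *for every nonempty set $F$ of coordinates, fewer than $|F|$ indices $i$ satisfy $|S_i\cap F|\ge r$.*

*Then there is an integer point $x$ such that, for every $i$,*
$$x_i<M\ \Rightarrow\ f_i(x)\le r/2,\qquad\quad x_i>0\ \Rightarrow\ f_i(x)\ge-r/2.$$

**Proof.** *A separate rounding for each function.* For $y\in[0,M]^D$, let $h_j$ be a point of $\{\frac12,\frac32,\dots,M-\frac12\}$ nearest to $y_j$, and put $\Delta_j=y_j-h_j$. Let $s_0=4^{-D-1}$. Define $s_i$ as the maximum of $s_0$ and the $r$-th smallest of the numbers $|\Delta_j|$, $j\in S_i$. If $|S_i|<r$, put $s_i=1/2$.

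Let $\chi$ be the odd function that is 0 on $[0,\frac12]$, equals $u-\frac12$ for $u\in[\frac12,1]$, and is $\frac12$ beyond 1. Put
$$X^i_j(y)=h_j+\chi(\Delta_j/s_i),\qquad \tilde f_i(y)=f_i(X^i(y)).$$
If $y_j$ is an integer, then $X^i_j(y)=y_j$ for either choice of $h_j$. Since $s_i$ is Lipschitz and at least $s_0$, each $\tilde f_i$ is well defined and Lipschitz.

For $\zeta\in(-\frac12,\frac12)^D$, apply Brouwer's theorem to the map $y\mapsto y+\tilde f(y)+\zeta$, truncated to the box. It gives a point $y$ with
$$y_i<M\Rightarrow\tilde f_i(y)+\zeta_i\le0,\qquad y_i>0\Rightarrow\tilde f_i(y)+\zeta_i\ge0.\tag{3}$$

*Claim: for almost every $\zeta$, every solution of (3) has $|\Delta_j|>s_0$ for all $j$.*

Suppose that a solution has some $|\Delta_j|\le s_0$. The sets $\{j:|\Delta_j|\le4^\ell s_0\}$, for $\ell=0,\dots,D$, are nonempty and nested. Two consecutive ones coincide. So there are a nonempty set $F$ and a number $\nu$ with $s_0\le\nu\le1/16$ such that
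$$|\Delta_j|\le\nu\quad(j\in F),\qquad|\Delta_j|>4\nu\quad(j\notin F).$$
Let $J=\{i:|S_i\cap F|\ge r\}$. By $(\star)$, $|J|<|F|$.

Obtain $y^\circ$ from $y$ by replacing $y_j$ with $h_j$ for all $j\in F$. If $i\notin J$, then $s_i>4\nu$, and this replacement leaves $s_i$ unchanged. Moreover, $X^i_j=h_j$ at both points for all $j\in F$. Hence $\tilde f_i(y)=\tilde f_i(y^\circ)$.

Let $I=\{i:0<y_i<M\}$, which contains $F$. By (3),
$$\zeta_i=-\tilde f_i(y^\circ)\qquad\text{for all }i\in I\setminus J.$$
Fix $F$, $I$, and the coordinates of $y^\circ$ outside $I\setminus F$. There are finitely many such choices. For each, the vector $(\zeta_i)_{i\in I\setminus J}$ lies in the image of a Lipschitz map of $|I\setminus F|<|I\setminus J|$ real variables. Such an image has measure zero. This proves the claim.

*Rounding.* Choose $\zeta$ as in the claim, and let $x$ be the integer point nearest to a solution $y$. We have $X^i_j(y)=x_j$ whenever $|\Delta_j|\ge s_i$. Since all $|\Delta_j|$ exceed $s_0$, this fails for at most $r-1$ coordinates of $S_i$. Each of those differs by at most $1/2$. Thus $|f_i(x)-\tilde f_i(y)|\le(r-1)/2$.

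Finally, $x_i<M$ implies $y_i<M$, and $x_i>0$ implies $y_i>0$. The theorem follows from (3). □

### 4.2 Equilibria on a Constant Grid

Say that a game has *influence* at most $\lambda>0$ if changing one player's action changes any other player's payoff by at most $\lambda$. Every game has influence at most 1.

**Theorem 4.2** *Consider a $t$-sparse game with at most $m$ actions per player and influence at most $\lambda$. Put $r=(2t+1)m+1$. For every $k\ge1$, the game has a $k$-uniform well-supported $(\lambda r/k)$-equilibrium.*

**Proof.** Take an integer $M>k/\lambda+k+2r$, and a coordinate $y_{p,a}\in[0,M]$ for each player $p$ and action $a$. Starting at 0, lay out consecutive intervals of lengths $y_{p,a}$, and extend the last one to infinity. Let $\pi_p(a)$ be the fraction of $[0,k]$ covered by the interval of $a$.

Increasing $y_{p,a}$ by $\xi$ raises $\pi_p(a)$ by at most $\xi/k$ and raises no other probability. It therefore changes $\pi_p$ by at most $\xi/k$ in total variation. Consequently,
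$$f_{p,a}(y)=\frac k\lambda\,u_p(a,\pi_{-p})+k+r-\sum_{a'}y_{p,a'}$$
is 1-Lipschitz in each coordinate. It depends only on the coordinates of $\{p\}\cup Neigh(p)$.

To verify $(\star)$, fix an orientation with out-degrees at most $t$. Suppose that at least $r$ coordinates of $F$ belong to $\{p\}\cup Neigh(p)$. At most $(t+1)m$ of them belong to $p$ and her out-neighbors. So at least $tm+1$ belong to her in-neighbors. Each coordinate is counted in this way for at most $t$ players. Hence there are at most $mt|F|/(tm+1)<|F|$ such indices $(p,a)$.

Let $y$ be the integer point given by Theorem 4.1. Its profile $\pi$ is $k$-uniform. No coordinate equals $M$, since that would make $f_{p,a}(y)<-r$. Thus $f_{p,a}(y)\le r/2$ for all $p,a$, which gives $\sum_a y_{p,a}>k$.

It follows that $\pi_p(a)>0$ only if $y_{p,a}>0$. For such an $a$ and any $a'$,
$$\frac k\lambda\big(u_p(a',\pi_{-p})-u_p(a,\pi_{-p})\big)=f_{p,a'}(y)-f_{p,a}(y)\le r.\qquad\square$$

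For $k=1$, this gives a *pure* profile with regret at most $\lambda r$. The general bound of Azrieli and Shmaya (2013) for games of small influence grows with the number of players. For sparse games, this dependence disappears.

### 4.3 The Approximation Scheme

**Theorem 4.3** *For fixed $w$, a well-supported $\varepsilon$-equilibrium of a $t$-sparse game ($t\ge1$) of hypertree width at most $w$ can be found deterministically in time*
$$N^{O(wm\log(tm/\varepsilon))}.$$
*In particular, games with bounded treewidth and a bounded number of actions have a PTAS.*

**Proof.** For $k=1,2,\dots$, build the following constraint satisfaction instance. Its variables are the players, and their values are the $k$-uniform strategies. The constraint of $p$ has scope $\{p\}\cup Neigh(p)$. It lists the tuples in which every action in the support of $p$ is within $\varepsilon$ of a best response. The instance has the same hypergraph as the game.

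A player with $m_p\ge2$ actions has at most $(k+1)^m\le m_p^{\,m\log(k+1)}$ values. Each relation therefore has at most $N^{m\log(k+1)}$ tuples. Solve the instance by Fact 2.1(1). By Theorem 4.2, it has a solution once $k\ge((2t+1)m+1)/\varepsilon$.

Every nonempty subgraph of a graph of treewidth $t$ has a vertex of degree at most $t$. Removing such vertices in turn shows that a game of treewidth $t$ is $t$-sparse. Fact 2.1(2) gives the last assertion. □

Every game is $(\log N)$-sparse. For fixed $w,m,\varepsilon$, the theorem thus also recovers the bound $N^{O(\log\log N)}$, which matches Corollary 3.6.

**Corollary 4.4** *Assume that PPAD is not solvable in polynomial time, and fix $m\ge4$. Well-supported equilibria of games with at most $m$ actions on a minor-closed class of dependency graphs admit a PTAS if and only if the class has bounded treewidth.*

**Proof.** Sufficiency is Theorem 4.3. A minor-closed class of unbounded treewidth contains all planar graphs (Robertson & Seymour, 1986), so it remains to show that planar games are hard.

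We use the PPAD-complete problem PURE-CIRCUIT (Deligkas, Fearnley, Hollender, & Melissourgos, 2022). Each variable is the output of one gate and must receive a value in $\{0,1,\bot\}$. A NOR gate outputs 0 if some input is 1, and outputs 1 if both are 0. A PURIFY gate has two outputs. At least one is Boolean, and both equal the input if that is Boolean.

Create a two-action player for each variable. A NOR output receives 1 for matching the NOR of her inputs, and 0 otherwise. The two PURIFY outputs receive the input bit for action 1. For action 0, they receive $1/4$ and $3/4$, respectively.

Draw the graph in the plane. Replace each crossing by a player whose action is a pair of bits, one for each wire. She receives $1/2$ for each incoming bit that she matches. In a well-supported $(1/5)$-equilibrium, pure bits pass unchanged through crossings. Reading every non-pure strategy as $\bot$ therefore satisfies all gates. □

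## 5. Conclusion

For pure equilibria, tractability under bounded treewidth is a special case of tractability under bounded hypertree width. For mixed equilibria, the two notions separate. Bounded treewidth limits how many players can observe a large group, and a constant grid suffices. An acyclic hypergraph allows exponentially many observers, who can jointly store and retrieve a logarithmic number of bits per observed player.

Three questions remain. Theorem 3.7 does not exclude an FPTAS on trees. We do not know whether the exponent in Theorem 4.3 can be made independent of $\varepsilon$. Finally, Theorem 3.5 uses asymmetric neighborhoods, as the model of Gottlob et al. allows, and the case of symmetric neighborhoods with bounded hypertree width is open.
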